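# Dual canonical bases and Kazhdan–Lusztig polynomials for separated diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan proved that multiplying the quantum minors attached to the columns of a Young diagram sends dual canonical basis vectors to dual canonical basis vectors or to zero. He deduced a Kazhdan–Lusztig formula for standard monomials. We extend his theorem, with an explicit insertion rule, to all strongly separated diagrams. These include skew shapes, Rothe diagrams and the diagrams of Bott–Samelson varieties of reduced words. We prove that no further homomorphism of this kind is compatible with the bases, and that no other Schur module is spanned by dual canonical basis vectors. For every symmetrizable Kac–Moody algebra, we also classify the homomorphisms from the modified quantum group to a tensor product of irreducible integrable highest weight modules that respect canonical bases.

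## 1. Introduction

A linear map between spaces with distinguished bases is **based** if it sends each basis vector to a basis vector or to zero, and sends no two to the same basis vector.

### 1.1. Brundan's theorem

We use the conventions of [Br]. Let $U_n=U_q(\mathfrak{gl}_n)$ and $[k]=\{1,\dots,k\}$. Let $\mathcal O$ be the quantized coordinate algebra of $n\times n$ matrices $(x_{ij})$ over $\mathbb Q(q)$, with $U_n$ acting on column indices. Rectangular matrices are covered by enlarging $n$.

An **array** $B=(B_1,\dots,B_n)$ is a sequence of weakly increasing words in $[n]$, called its rows. Its word is $B_n\cdots B_1$. Replacing each letter $j$ of $B_i$ in this word by $x_{ij}$ gives a monomial $M_B$. The $M_B$ form a basis of $\mathcal O$, and $\{L_B\}$ denotes the corresponding dual canonical basis. For $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$, the quantum minor is
$$\Delta_{I,J}=\sum_{w\in S_k}(-q)^{-\ell(w)}x_{i_k,j_{wk}}\cdots x_{i_1,j_{w1}}.\tag{1}$$

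A **diagram** is a sequence $D=(I_1,\dots,I_l)$ of nonempty subsets of $[n]$, called its columns. Put $\mu_k=|I_k|$ and $d=\sum\mu_k$. A **filling** is a sequence $A=(J_1,\dots,J_l)$ of subsets of $[n]$ with $|J_k|=\mu_k$. Its word lists $J_1,\dots,J_l$ in turn, each in decreasing order.

The exterior power $\bigwedge^k$ of the natural module has its standard basis $\{Y_J\}$. The module $\bigwedge^\mu=\bigwedge^{\mu_1}\otimes\dots\otimes\bigwedge^{\mu_l}$ has the basis $N_A=Y_{J_1}\otimes\dots\otimes Y_{J_l}$ and the dual canonical basis $\{K_A\}$. By [Br, Corollary 12, Remark 14], $N_A=\sum_Cp_{A,C}K_C$ for a unitriangular matrix $(p_{A,C})$. For fillings $A,C$ of weight $\nu$,
$$p_{A,C}=(-q)^{\ell(y)-\ell(x)}\sum_{z\in\mathcal D_\nu\cap S_\nu xS_\mu}(-1)^{\ell(z)+\ell(y)}P_{zw_d,\,yw_d}(q^2).\tag{2}$$
Here $P$ denotes a Kazhdan–Lusztig polynomial of $S_d$, and $w_d$ is the longest element. The set $\mathcal D_\nu$ consists of the shortest representatives of $S_\nu\backslash S_d$. The elements $x,y\in\mathcal D_\nu$ carry the weakly increasing word of weight $\nu$ to the words of $A$ and $C$.

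Every diagram defines a $U_n$-homomorphism
$$\xi_D:\textstyle\bigwedge^\mu\to\mathcal O,\qquad N_A\mapsto V_{D,A}:=\Delta_{I_1,J_1}\cdots\Delta_{I_l,J_l}.$$
Brundan's main theorem [Br, Theorem 26] treats $I_k=[\mu_k]$, where the image is irreducible. It says that $\xi_D$ is based and acts on labels by Robinson–Schensted insertion. Hence (2) gives the transition matrix from standard monomials to the dual canonical basis. A dual formula for canonical bases is due to Du [Du].

### 1.2. Other known results

The best compatibility results of this kind that I know concern the map $u\mapsto uv$ on the modified quantum group. This map is based in the following cases:

- $v$ is a lowest weight vector tensored with a highest weight vector (Lusztig [Lu, 25.2.1]);
- $v$ is an extremal vector (Kashiwara [K3, 8.2.2]);
- $v$ is an extremal vector tensored with a highest weight vector (Bao–Wang [BW2, §2], [BW3, §2]).

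Fang and He [FH] prove positivity of the action of canonical bases on tensor products in symmetric type. Work on cluster algebras [KKKO, FL] shows that cluster monomials, which include certain products of minors, are dual canonical up to normalization. Gurevich [G] decomposes products of two ladder representations, which correspond to products of two minors.

One can expand any product of $l$ minors by regarding them as Plücker coordinates and applying Brundan's theorem to a rectangle. This uses the larger group $S_{nl}$, with labels depending on $D$, and does not decide whether $\xi_D$ is based.

Two sets $I,I'$ are **strongly separated** [LZ] if $I\setminus I'>I'\setminus I$ or $I'\setminus I>I\setminus I'$, elementwise. For diagrams with pairwise strongly separated columns, characters and standard monomial bases at $q=1$ were found in [RS, M, LM]. Sections on the Bott–Samelson varieties of alternating heaps were recently categorified in [KLLPW].

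### 1.3. New results

Call $D$ **separated** if $I_k\setminus I_{k'}>I_{k'}\setminus I_k$ whenever $k<k'$. Any family of pairwise strongly separated sets can be ordered in this way: put $I$ before $I'$ when $\max(I\triangle I')\in I$. Examples are skew shapes, Rothe diagrams, and arbitrary families of intervals.

**Theorem A.** *In (1) and (2) below, let $D$ be separated.*

1. *The map $\xi_D$ is based. More precisely, the insertion rule of §3.1 defines a set $\operatorname{Std}(D)$ of fillings and an injection $R_D$ from it to the set of arrays, and*
$$\xi_D(K_A)=\begin{cases}L_{R_D(A)}&\text{if }A\in\operatorname{Std}(D),\\0&\text{otherwise.}\end{cases}$$
2. *The vectors $V_{D,A}$ and the vectors $L_{R_D(A)}$, for $A\in\operatorname{Std}(D)$, form two bases of $\operatorname{im}\xi_D$, also over $\mathbb Z[q^{\pm1}]$. For every filling $A$,*
$$V_{D,A}=\sum_{C\in\operatorname{Std}(D)}p_{A,C}\,L_{R_D(C)},\qquad p_{A,C}\in\mathbb N[q^{-1}].\tag{3}$$
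3. *Conversely, every nonzero based $U_n$-homomorphism $\bigwedge^\mu\to\mathcal O$ is $\xi_D$ for a separated $D$. In particular, $\xi_D$ is based only if $D$ is separated.*

The polynomials in (3) depend on $D$ only through its column lengths.

For any diagram, the **Schur module** $\mathsf S^D\subset\mathbb Q[x_{ij}]$ is the span of the $V_{D,A}$ at $q=1$. The **flagged Schur module** $\mathsf F^D$ is its restriction to lower triangular matrices. Neither depends on the order of the columns.

**Theorem B.** *For any diagram $D$, the following are equivalent.*

1. *The columns of $D$ are pairwise strongly separated.*
2. *$\mathsf S^D$ is spanned by a subset of the $L_B$ at $q=1$.*
3. *$\mathsf F^D$ is spanned by a subset of their restrictions.*

Now let $\mathbf U$ be any symmetrizable quantum Kac–Moody algebra, with Lusztig's conventions [Lu]. We take a root datum with independent simple roots, independent simple coroots, and fundamental weights $\varpi_i$. Let $\Lambda_\lambda$ be the irreducible module of dominant highest weight $\lambda$. For $\gamma\in W\lambda$, let $\eta_\gamma$ be its canonical basis vector of weight $\gamma$.

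Call a sequence $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_l)$ with $\gamma_k\in W\lambda_k$ **separated** if there are no indices $k<k'$ and positive real root $\beta$ such that
$$\langle\beta^\vee,\gamma_k\rangle>0>\langle\beta^\vee,\gamma_{k'}\rangle.$$
For example, $(w_1\lambda_1,\dots,w_l\lambda_l)$ is separated if $w_1\ge\dots\ge w_l$ in the right weak order. For $\mathfrak{gl}_n$, identifying subsets with their indicator weights recovers the definition for diagrams. Write $\eta_{\boldsymbol\gamma}=\eta_{\gamma_1}\otimes\dots\otimes\eta_{\gamma_l}$.

**Theorem C.** *Let $v\neq0$ be a vector of weight $\zeta$ in $M=\Lambda_{\lambda_1}\otimes\dots\otimes\Lambda_{\lambda_l}$. With respect to canonical bases, the following are equivalent.*

1. *The map $\dot{\mathbf U}1_\zeta\to M$, $u\mapsto uv$, is based.*
2. *The map $\mathbf U^+\to M$, $u\mapsto uv$, is based.*
3. *$v=\eta_{\boldsymbol\gamma}$ for a separated sequence $\boldsymbol\gamma$.*

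The Bao–Wang theorem is the implication (3)⇒(1) for $l=2$ and $\gamma_2$ dominant.

Theorem C gives an analogue of formula (3) in every type. Let $\boldsymbol\gamma$ be separated, and let $f_k(u)$ be the coefficient of a canonical basis vector $y_k$ in $u\eta_{\gamma_k}$. Then each nonzero coefficient of $f_1\cdots f_l$ in the dual canonical basis is the coefficient of $y_1\otimes\dots\otimes y_l$ in a single canonical basis vector of $M$.

## 2. Preliminaries

### 2.1. Tight maps

The **lattice** of a space with a distinguished basis is the span of that basis over the ring of rational functions regular at $q=\infty$. Call a linear map **tight** if it preserves lattices and its reduction modulo $q^{-1}$ is based.

Composites and tensor products of tight maps are tight. Tightness does not change if a basis is replaced by one congruent to it modulo $q^{-1}$. We may therefore test it on pure tensors.

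A bar-invariant Laurent polynomial that is regular at infinity is constant. This gives the following principle.

> **(T)** Let two spaces have bar-invariant bases. A tight map between them that commutes with bar and preserves the $\mathbb Z[q^{\pm1}]$-forms is based.

### 2.2. Building separated sequences

The next reduction is familiar in type $A$ from [M, RS].

**Lemma 1.** *The separated sequences are exactly those obtained from the empty sequence by the following moves.*

- **(M1)** *Append a dominant weight on the right.*
- **(M2)** *If $\langle\alpha_i^\vee,\gamma_k\rangle\ge0$ for all $k$, apply $s_i$ to every $\gamma_k$.*

*Proof.* Move (M1) preserves separation. The reflection $s_i$ permutes the positive real roots other than $\alpha_i$. So if the numbers $\langle\alpha_i^\vee,\gamma_k\rangle$ are all $\ge0$ or all $\le0$, then $\boldsymbol\gamma$ is separated exactly when $s_i\boldsymbol\gamma$ is.

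Conversely, let $\boldsymbol\gamma$ be separated. If $\gamma_l$ is dominant, delete it. Otherwise choose $i$ with $\langle\alpha_i^\vee,\gamma_l\rangle<0$. Separation gives $\langle\alpha_i^\vee,\gamma_k\rangle\le0$ for all $k$, so $\boldsymbol\gamma$ arises from $s_i\boldsymbol\gamma$ by (M2). Induct on $l+\sum_k\operatorname{ht}(\lambda_k-\gamma_k)$. ∎

In the situation of (M2), put $t=\sum_k\langle\alpha_i^\vee,\gamma_k\rangle$. The coproduct formula for divided powers gives
$$E_i\eta_{\boldsymbol\gamma}=0,\qquad F_i^{(t)}\eta_{\boldsymbol\gamma}=\eta_{s_i\boldsymbol\gamma}.\tag{4}$$
This holds for both Brundan's and Lusztig's coproducts.

### 2.3. Facts in type A

We use the following facts from [Br, §§2–6]. Write $S^r$ for the symmetric power, with basis $X_w$ indexed by weakly increasing words of length $r$.

**(B1)** The algebra $\mathcal O$ is a $U_n$-module algebra. The span $\mathcal O_\rho$ of the $M_B$ with row lengths $\rho$ is $S^{\rho_n}\otimes\dots\otimes S^{\rho_1}$, with $M_B=X_{B_n}\otimes\dots\otimes X_{B_1}$. For fixed $I$, the map $Y_J\mapsto\Delta_{I,J}$ is $U_n$-linear. Each minor is one of the $L_B$.

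**(B2)** The $X_w$ and $Y_J$ are bar-invariant. On tensor products, $\overline{x\otimes y}=\Theta(\bar x\otimes\bar y)$, independently of bracketing. Here $\Theta$ is the quasi-$R$-matrix, and $\Theta-1$ strictly lowers the weight of the second factor. A tensor product of homomorphisms commuting with bar therefore commutes with bar.

**(B3)** In a tensor product of symmetric and exterior powers, the pure tensors give an upper crystal basis at $q=\infty$. Its crystal operators are the usual ones on words. The $K_A$ and $L_B$ are the corresponding upper global bases. They are bar-invariant, congruent to $N_A$ and $M_B$ modulo $q^{-1}$, and span the same integral forms.

**(B4)** There is an antilinear anti-involution $\tau$ of $\mathcal O$ with $\tau(x_{ij})=x_{ji}$ and $\tau(L_B)=L_{\tau B}$. Here the multiplicity of $j$ in row $i$ of $\tau B$ is that of $i$ in row $j$ of $B$. In particular, $\tau(\Delta_{I,J})=\Delta_{J,I}$.

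**(B5)** The structure constants of $\{L_B\}$ lie in $\mathbb N[q^{\pm1}]$ [Br, Remark 24].

**(B6)** If $M_{B'}$ occurs in $L_B$, then $B'$ has the same row lengths as $B$. For all $s,t$, it has at most as many entries $\le t$ in its first $s$ rows as $B$ has.

## 3. Proof of Theorem A(1) and (2)

### 3.1. The insertion rule

We first define how a strictly decreasing word $j_k\cdots j_1$ **passes through** a weakly increasing row.

If the row is nonempty and its last entry exceeds $j_k$, the operation **fails**. Otherwise insert $j_k,\dots,j_1$ in turn by Schensted row insertion. The letter $j_k$ is appended, and each later letter replaces the leftmost entry larger than itself. The $k-1$ bumped letters form a strictly decreasing word, called the output.

For an array $B$ and a $k$-set $J$, pass the decreasing word of $J$ through row $1$. Pass the output through row $2$, and continue to row $k$. If no step fails, call the resulting array $B*J$.

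Next define $\sigma_iB$. List the entries of rows $i$ and $i+1$ in weakly decreasing order, with row $i$ first among equal entries. Mark the entries of row $i$ by $+$ and those of row $i+1$ by $-$. Repeatedly cancel adjacent pairs $-+$. Then move every entry with an uncancelled $+$ to row $i+1$. By the signature rule,
$$\sigma_iB=\tau\tilde f_i^{\max}\tau B.$$

Build a separated diagram by the moves of Lemma 1. Starting with the empty array, put
$$R_{(D,[k])}(A,J)=R_D(A)*J,\qquad R_{s_iD}(A)=\sigma_iR_D(A).\tag{5}$$
Let $\operatorname{Std}(D)$ be the set of fillings for which no step fails. The proof below shows that the result does not depend on the chosen moves. If only (M1) is used, this is Robinson–Schensted insertion, and we recover Brundan's rule.

### 3.2. Moving a minor past a row

Write $X_w(a)$ for the monomial with letters $w$ in row $a$. Let $[a,b]\subset[n]$ be an interval of size $k\ge1$, and put $\Delta_{\emptyset,\emptyset}=1$.

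**Lemma 2.** *There is a unique $U_n$-homomorphism*
$$h:S^r\otimes\textstyle\bigwedge^k\to\bigwedge^{k-1}\otimes S^{r+1}$$
*such that, writing $h(X_w\otimes Y_J)=\sum c_{J',w'}Y_{J'}\otimes X_{w'}$, we have*
$$X_w(a)\,\Delta_{[a,b],J}=\sum c_{J',w'}\,\Delta_{[a+1,b],J'}\,X_{w'}(a).$$
*It is tight and commutes with bar. Modulo $q^{-1}$, it passes $J$ through $w$, and gives zero when this fails.*

*Proof.* Write $V(\kappa)$ for the irreducible module of highest weight $\kappa$, and take $\kappa=(r+1,1^{k-1})$. By Pieri's rule, the source is $V(\kappa)\oplus V(r,1^k)$. The second summand is absent if $r=0$ or $k=n$. The only constituent common to the source and target is $V(\kappa)$, which occurs once in each.

Multiplication maps the source into a tensor product of $k$ symmetric powers. It therefore kills $V(r,1^k)$, and its image is generated by $x_{a1}^r\Delta_{[a,b],[k]}$. A quantum determinant commutes with its entries. Together with (1) and the relation $x_{at}x_{a1}=q^{-1}x_{a1}x_{at}$ for $t>1$, this gives
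$$x_{a1}^r\Delta_{[a,b],[k]}=\Delta_{[a+1,b],[2,k]}\,x_{a1}^{r+1}+\sum_{t=2}^k(-q)^{1-t}q^{-r}\Delta_{[a+1,b],[k]\setminus\{t\}}\,x_{a1}^rx_{at}.\tag{6}$$
By (B1), multiplication embeds the target in $\mathcal O$. Hence $h$ exists and is unique.

Let $z=h(X_{1^r}\otimes Y_{[k]})$. By (6), this highest weight vector is congruent to $Y_{[2,k]}\otimes X_{1^{r+1}}$ modulo $q^{-1}$.

The conjugate of $h$ by bar is a scalar multiple of $h$, so $\bar z$ is the same multiple of $z$. By (B2) and (6), the coefficient of $Y_{[2,k]}\otimes X_{1^{r+1}}$ in $\bar z$ is $1$. So $h$ commutes with bar.

A crystal basis of a finite-dimensional module is a direct sum of crystal bases of irreducible modules, each determined by its highest weight vector [K1, K2]. It follows that $h$ is tight. It induces the isomorphism between the two crystal components of highest weight $\kappa$, and kills the other component of the source.

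If passing $J$ through $w$ fails, the word $w\,j_k\cdots j_1$ has a strictly decreasing subword of length $k+1$. It therefore lies in the other component. Otherwise this word is Knuth equivalent to the output followed by the new row [Fu, §2.1]. Knuth equivalent words correspond under an isomorphism of crystal components. This proves the last assertion. ∎

**Proposition 3.** *Suppose $\rho_i=0$ for $i<a$. The map*
$$m:\mathcal O_\rho\otimes\textstyle\bigwedge^k\to\mathcal O,\qquad f\otimes Y_J\mapsto f\Delta_{[a,b],J},$$
*is tight and commutes with bar. Modulo $q^{-1}$, it passes $J$ successively through rows $a,\dots,b$, and gives zero if a step fails.*

*Proof.* Move the minor leftwards past rows $a,a+1,\dots,b$ using Lemma 2. Under (B1), this expresses $m$ as a composite of $k$ maps of the form $1\otimes h\otimes1$. ∎

### 3.3. The induction

Assume that Theorem A(1) holds for $D$. We check the two moves.

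For (M1), we have $\xi_{(D,[k])}=m\circ(\xi_D\otimes1)$ with $a=1$. This map is tight, commutes with bar and preserves integral forms. By (T) it is based, and Proposition 3 gives the first rule in (5).

For (M2), use $\tau(V_{D,A})=\Delta_{J_l,I_l}\cdots\Delta_{J_1,I_1}$. By (4),
$$E_i\,\tau\,\xi_D=0,\qquad \xi_{s_iD}=\tau F_i^{(t)}\tau\,\xi_D.$$
Suppose $\xi_D(K_A)=L_B$. Then $L_{\tau B}$ is an upper global basis vector of $i$-weight $t$ that is killed by $E_i$. By [K2, Lemma 5.1.1], such a vector satisfies
$$\varepsilon_i(\tau B)=0,\qquad F_i^{(t)}L_{\tau B}=L_{\tilde f_i^t\tau B}.$$
Hence $\xi_{s_iD}(K_A)=L_{\sigma_iB}$, and distinct arrays $B$ have distinct images. If $\xi_D(K_A)=0$, then $\xi_{s_iD}(K_A)=0$ too. This proves Theorem A(1).

Applying $\xi_D$ to $N_A=\sum_Cp_{A,C}K_C$ gives (3), and positivity follows from (B5). The submatrix of $(p_{A,C})$ indexed by $\operatorname{Std}(D)$ is unitriangular over $\mathbb Z[q^{-1}]$. This proves Theorem A(2). ∎

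**Example.** The diagram $D=(23,13,12)$ is separated and is not a skew shape. Build it as
$$(12),\quad(13),\quad(23),\quad(23,12),\quad(23,13),\quad(23,13,12).$$
For $A=(13,12,23)$, the successive arrays are
$$(1,3,\emptyset),\quad(1,\emptyset,3),\quad(\emptyset,1,3),\quad(1,12,3),\quad(1,2,13),\quad(12,23,13).$$
Here $N_A=K_A+q^{-1}K_{(12,13,23)}$, and (3) reads
$$\Delta_{23,13}\Delta_{13,12}\Delta_{12,23}=L_{(12,23,13)}+q^{-1}L_{(12,13,23)}.$$

For skew shapes the rule simplifies. We view a filling as a tableau by writing $J_k$ in increasing order in the boxes of $I_k$.

**Corollary 4.** *Let $I_k=[a_k,b_k]$, with $a_1\ge\dots\ge a_l$ and $b_1\ge\dots\ge b_l$. Then $\operatorname{Std}(D)$ is the set of semistandard tableaux of this skew shape, and $R_D(A)$ is the array of rows of $A$.*

*Proof.* By Proposition 3, we may compute $R_D$ by inserting each $J_k$ starting at row $a_k$. Suppose the first $k-1$ columns are semistandard. The nonempty rows in $[a_k,b_k]$ form a final interval, and their last entries $c_i$ increase strictly with $i$.

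Suppose row $i$ is empty, or the smallest incoming letter is at least $c_i$. Then that letter is appended, and the others pass through unchanged.

Otherwise the step fails, or the smallest outgoing letter is at most $c_i<c_{i+1}$. The same situation then recurs in the next row, and the insertion fails in row $b_k$ at the latest. So the insertion succeeds exactly when adjoining column $k$ keeps the rows weakly increasing. ∎

## 4. Flagged modules and proof of Theorem B

Call an array **flagged** if every entry of row $i$ is at most $i$. By the defining relations of $\mathcal O$, the ideal $\mathcal I$ generated by the $x_{ij}$ with $i<j$ is spanned by the $M_B$ with $B$ not flagged. By (B6) with $t=s$, it is also spanned by the corresponding $L_B$.

Thus the $L_B$ with $B$ flagged give a basis of $\mathcal O/\mathcal I$. By (B5), its structure constants are nonnegative. The same holds at $q=1$.

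**Corollary 5.** *For separated $D$, let $\operatorname{Std}^\flat(D)$ consist of the $A\in\operatorname{Std}(D)$ with $R_D(A)$ flagged. Then Theorem A(1) and (2) hold in $\mathcal O/\mathcal I$, with $\operatorname{Std}^\flat$ in place of $\operatorname{Std}$. Under the moves of Lemma 1,*
$$\operatorname{Std}^\flat(D,[k])=\operatorname{Std}^\flat(D)\times\{[k]\},\qquad \operatorname{Std}^\flat(s_iD)=\bigcup_{t\ge0}\tilde f_i^t\operatorname{Std}^\flat(D)\setminus\{0\}.$$

*Proof.* Only the recursions remain to be proved.

If $B$ is flagged, then $B*[k]$ appends $i$ to row $i$ for each $i\le k$, and so is flagged. Conversely, suppose $B*J$ is flagged. All letters of $J$ end in the first $k$ rows, so $J=[k]$. When $[i,k]$ enters row $i$, the letters $i+1,\dots,k$ must all be bumped, and they exhaust the output. By induction on $i$, each old row is contained in the new one. So $B$ is flagged.

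For the second recursion, the following three conditions are equivalent:

- $B$ is flagged except possibly for entries $i+1$ in row $i$;
- $\sigma_iB$ is flagged;
- $\tilde e_i^tB$ is flagged for some $t\ge0$.

Each of the last two plainly implies the first. Under the first, the exceptional entries are uncancelled in the signature rules for both $\sigma_i$ and $\tilde e_i$. So both $\sigma_i$ and $\tilde e_i^{\max}$ remove all exceptions. Finally, $R_D$ commutes with the crystal operators, because $\xi_D$ is a homomorphism preserving crystal lattices. ∎

Up to reversing the order of columns, this is the recursion that generates the standard tableaux of Lakshmibai and Magyar [LM, §1.4]. So (2) gives the transition matrix for their standard monomial bases on Bott–Samelson varieties of reduced words. For Rothe diagrams, we obtain dual canonical bases of the flagged modules whose characters are the Schubert polynomials [KP, M].

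*Proof of Theorem B.* For (1)⇒(2), reorder the columns and specialize Theorem A at $q=1$. The implication (2)⇒(3) follows by restriction.

Assume (3), and suppose that two columns $I,I'$ are not strongly separated. After exchanging their names if necessary, there are $a<b<c$ with $a,c\in I\setminus I'$ and $b\in I'\setminus I$. Put
$$T_1=I'\cap(a,b),\qquad T_2=I\cap(b,c),\qquad T=T_1\cup T_2,$$
and write $Tb$ for $T\cup\{b\}$, and so on. Let $J=(I\setminus\{c\})\cup\{b\}$ and $J'=(I'\setminus\{b\})\cup\{a\}$.

We work at $q=1$ on lower triangular matrices. Block triangularity gives
$$\Delta_{I,J}\Delta_{I',J'}=g\,\Delta_{T_2c,T_2b}\,\Delta_{T_1b,T_1a},$$
where $g$ is a monomial in the diagonal entries. The Desnanot–Jacobi identity is
$$\Delta_{Tc,Tb}\Delta_{Tb,Ta}=\Delta_{Tb,Tb}\Delta_{Tc,Ta}+\Delta_{T,T}\Delta_{Tbc,Tab}.$$
Dividing it by $\prod_{i\in T}x_{ii}$ and substituting, we obtain
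$$\Delta_{I,J}\Delta_{I',J'}=g\,x_{bb}\Delta_{Tc,Ta}+g\,\Delta_{Tbc,Tab}.\tag{7}$$

Let $H$ be the product of the $\Delta_{I_k,[\mu_k]}$ over the remaining columns. Multiplying (7) by $H$ writes an element of $\mathsf F^D$ as a sum of two products of minors. Each product is a nonnegative combination of the flagged $L_B$, so no cancellation occurs. Since $\mathsf F^D$ is spanned by basis vectors, it contains
$$f=g\,x_{bb}\Delta_{Tc,Ta}H.$$

Add $t$ times row $a$ to row $c$, and consider degrees in $t$. This operation preserves lower triangular matrices. A minor has degree at most one if its row set contains $c$ but not $a$, and is unchanged otherwise. So every element of $\mathsf F^D$ has degree at most
$$N=\#\{k:c\in I_k,\ a\notin I_k\}.$$

Neither $I$ nor $I'$ contributes to $N$. A minor with column set $[\mu_k]$ never vanishes identically on lower triangular matrices, so $H$ has degree exactly $N$. The minor $\Delta_{Tc,Ta}$ has degree one, since its coefficient of $t$ is $\pm\Delta_{Ta,Ta}\ne0$. Hence $f$ has degree at least $N+1$, a contradiction. ∎

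## 5. Proof of Theorem C

### 5.1. Facts used

Write $\zeta_i=\langle\alpha_i^\vee,\zeta\rangle$, and let $\mathbf B^+$ be the canonical basis of $\mathbf U^+$. For dominant weights $a,b$, let $\Lambda_a^-$ be the irreducible module with lowest weight vector $\eta_a^-$ of weight $-a$. Put
$$T_{a,b}=\Lambda_a^-\otimes\Lambda_b,\qquad z_{a,b}=\eta_a^-\otimes\eta_b.$$
For $u\in\mathbf U^+$ we have $uz_{a,b}=u\eta_a^-\otimes\eta_b$.

**(F1)** Each $\mathbf U^+E_i^t$ is spanned by a subset of $\mathbf B^+$. Right multiplication by $E_i^{(t)}$ induces a based isomorphism
$$\mathbf U^+/\mathbf U^+E_i\to\mathbf U^+E_i^t/\mathbf U^+E_i^{t+1}.$$
The map $\mathbf U^+\to\Lambda_a^-$ is based, with kernel $\sum_i\mathbf U^+E_i^{a_i+1}$ [Lu, 14.3.2, 14.4.11].

**(F2)** Let $v\ne0$ have weight $\zeta$ in an integrable module, and suppose $E_i^{a_i+1}v=0$ for all $i$. Then $b=a+\zeta$ is dominant, and there is a unique homomorphism $\phi_v$ from $T_{a,b}$ with $z_{a,b}\mapsto v$ [Lu, §23.3].

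**(F3)** The map $\dot{\mathbf U}1_{b-a}\to T_{a,b}$ is based and surjective. Hence so are the contractions $T_{a+\lambda,b+\lambda}\to T_{a,b}$ for dominant $\lambda$. For $c\in\mathbf B^+$, the element $c1_\zeta$ is canonical [Lu, 25.2.1, 25.2.6].

**(F4)** In a tensor product of modules $\Lambda_a^-$ and $\Lambda_b$, the pure tensors of canonical vectors give a crystal basis at infinity ([K1], [Lu, Chapter 20]). The $i$-signature of $x\otimes y$ is
$$+^{\varphi_i(x)}-^{\varepsilon_i(x)}+^{\varphi_i(y)}-^{\varepsilon_i(y)}.$$
Pairs $-+$ cancel, and $\tilde e_i$ acts on the leftmost remaining $-$. The Cartan embeddings $\chi:\Lambda_{b+\lambda}\to\Lambda_b\otimes\Lambda_\lambda$ and $\chi^-:\Lambda^-_{a+a'}\to\Lambda_a^-\otimes\Lambda_{a'}^-$ are tight.

**(F5)** Write $M=M'\otimes\Lambda_{\lambda_l}$. The canonical basis of $M$ consists of vectors
$$x\diamond y\in x\otimes y+\sum_{\operatorname{wt}y'>\operatorname{wt}y}q^{-1}\mathbb Z[q^{-1}]\,x'\otimes y',$$
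where $x,x'$ and $y,y'$ are canonical vectors of the two factors. These vectors are fixed by a bar involution compatible with that of $\mathbf U$ ([Lu, §27.3], [BW1]). The same description holds for $T_{a,b}$ [Lu, §24.3].

**(F6)** For $\gamma\in W\lambda$, the map $\dot{\mathbf U}1_\gamma\to\Lambda_\lambda$, $u\mapsto u\eta_\gamma$, is based [K3, Proposition 8.2.2].

The implication (1)⇒(2) follows at once from (F3).

### 5.2. Proof of (3)⇒(1)

Suppose that $v=\eta_{\boldsymbol\gamma}$ satisfies (1). By (F3), every map $\phi_v$ from (F2) is then based.

The two moves produce $v\otimes\eta_\lambda$ and $F_i^{(t)}v$. Both are integral and bar-invariant. By (T) and (F3), it suffices in each case to find a tight homomorphism from some $T_{\bullet,\bullet}$ that takes the generator to the new vector.

For (M1), we follow the argument of [BW2, BW3] and take
$$T_{a,b+\lambda}\xrightarrow{1\otimes\chi}T_{a,b}\otimes\Lambda_\lambda\xrightarrow{\phi_v\otimes1}M\otimes\Lambda_\lambda.$$

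For (M2), we have $E_iv=0$, so we may choose $a_i=0$ in (F2). Then $b_i=t$, and
$$\phi_v(\eta_a^-\otimes\eta_{s_ib})=F_i^{(t)}v.$$
By (F2), (F3) and (F6), there is a based homomorphism $\psi:T_{a',b'}\to\Lambda_b$ with $z_{a',b'}\mapsto\eta_{s_ib}$. The required tight map is
$$T_{a+a',b'}\xrightarrow{\chi^-\otimes1}\Lambda_a^-\otimes T_{a',b'}\xrightarrow{1\otimes\psi}T_{a,b}\xrightarrow{\phi_v}M.$$
Lemma 1 and (4) complete the proof. ∎

### 5.3. Proof of (2)⇒(3)

**Lemma 6.** *If $v$ satisfies (2), then $\phi_v:T_{a,b}\to M$ preserves crystal lattices. Its reduction modulo $q^{-1}$ therefore commutes with the crystal operators.*

*Proof.* Let $\mathcal L^-$ and $\mathcal L$ be the lattices of $\Lambda_a^-$ and $\Lambda_b$. Let $\mathcal P\subset\mathcal L^-\otimes\mathcal L$ consist of the vectors that $\phi_v$ maps into the lattice of $M$. This submodule is stable under the Kashiwara operators. By (2), it contains $\mathcal L^-\otimes\eta_b$.

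We prove $\mathcal L^-\otimes\mathcal L_\nu\subset\mathcal P$ by descending induction on the weight $\nu$. If $\nu\ne b$, each crystal element of weight $\nu$ has $\varepsilon_i>0$ for some $i$. By Nakayama's lemma, $\mathcal L_\nu$ is spanned by vectors $F_i^{(k)}y$, where $k\ge1$, $E_iy=0$, and $y\in\mathcal L$ lifts a crystal element. By induction, $\mathcal L^-\otimes y\subset\mathcal P$.

Let $\mathcal Y$ be the lattice spanned by the $F_i^{(j)}y$. Decompose $\mathcal L^-$, compatibly with its crystal, into lattices $\mathcal S$ of $i$-strings. By the signature rule, every $\tilde e_i$-highest crystal element of $\mathcal S\otimes\mathcal Y$ has second factor $y$. This lattice has finite rank, so by Nakayama's lemma it is generated from $\mathcal S\otimes y$ by $\tilde f_i$. Hence it lies in $\mathcal P$. ∎

We now induct on $l+\operatorname{ht}(\sum_k\lambda_k-\zeta)$. The case $l=0$ is trivial. Let $v$ satisfy (2). Since $1\in\mathbf B^+$, the vector $v$ is canonical, say $v=x\diamond y$ as in (F5).

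**Step 1: the first $l-1$ factors.** For $c\in\mathbf B^+$, the vector $cv$ is $cx\otimes y$ plus terms whose second factor has weight greater than $\operatorname{wt}y$. Comparing with (F5) shows that
$$cx\ne0\quad\Longrightarrow\quad cx\text{ is canonical and }cv=cx\diamond y.\tag{8}$$
So $x$ satisfies (2) in $M'$. By induction, it is the tensor attached to a separated sequence. If $y=\eta_{\lambda_l}$, then $v=x\otimes y$ and we are done.

Otherwise choose $i$ with $\varepsilon_i(y)>0$. Let $s$ and $t$ be maximal such that $E_i^sx\ne0$ and $E_i^tv\ne0$. By $\mathfrak{sl}_2$-theory, $t\ge-\zeta_i$. We will prove equality. Fix $a,b$ as in (F2).

**Step 2: $s<-\zeta_i$.** By (8), the map $\phi_v$ sends $E_i^{(s)}\eta_a^-\otimes\eta_b$ to $E_i^{(s)}x\diamond y$. The latter has $\varepsilon_i\ge\varepsilon_i(y)>0$. By Lemma 6, the former also has $\varepsilon_i>0$. Its value of $\varepsilon_i$ is
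$$\max(0,a_i-s-b_i)=\max(0,-\zeta_i-s).$$
Thus $s<-\zeta_i$. In particular, $t>0$.

**Step 3: two elements of $\mathbf B^+$.** By (F1), the vector $v'=E_i^{(t)}v$ satisfies (2). By induction, $v'=\eta_{\boldsymbol\gamma'}$ with $\boldsymbol\gamma'$ separated.

Let $\eta\in M$ and $\eta'\in M'$ be the tensor products of the highest weight vectors. Applying maximal powers of the $E_j$ successively takes any pure tensor of extremal vectors to a nonzero multiple of the highest one. Hence $\eta\in\mathbf U^+E_i^tv$ and $\eta'\in\mathbf U^+x$.

By (2) and (F1), there is a unique $d\in\mathbf B^+$ with $dv=\eta$, and it lies in $\mathbf U^+E_i^t$. There is also $c\in\mathbf B^+$ with $cx=\eta'$, and $c\notin\mathbf U^+E_i^{s+1}$.

**Step 4: $t\le-\zeta_i$.** By (8), the crystal element $cz_{a,b}$ maps to $\eta'\otimes y$. A sequence of operators $\tilde e_j$ that takes $y$ to $\eta_{\lambda_l}$ takes $\eta'\otimes y$ to $\eta$. By the signature rule and Lemma 6, it takes $cz_{a,b}$ to a crystal element $d'z_{a,b}$ with $d'\in\mathbf B^+$ and $d'v=\eta$. Hence $d'=d$. So $cz_{a,b}$ and $dz_{a,b}$ lie in the same crystal component.

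Put $\hat a=a-b_i\varpi_i$ and $\hat b=b-b_i\varpi_i$. These weights are dominant, and $\hat a_i=-\zeta_i>s$. By (F1), the contraction $T_{a,b}\to T_{\hat a,\hat b}$ does not kill $cz_{a,b}$. It is based and commutes with crystal operators, so it does not kill $dz_{a,b}$ either.

Therefore $d\notin\mathbf U^+E_i^{1-\zeta_i}$. Since $d\in\mathbf U^+E_i^t$, we get $t\le-\zeta_i$.

**Conclusion.** We have $t=-\zeta_i$, so $F_iv=0$ and $v=F_i^{(t)}v'$. Since $E_iv'=0$, every $\langle\alpha_i^\vee,\gamma'_k\rangle$ is nonnegative. By (4), $v=\eta_{s_i\boldsymbol\gamma'}$, and $s_i\boldsymbol\gamma'$ is separated by Lemma 1. This proves Theorem C. ∎

## 6. Proof of Theorem A(3)

Take $\mathbf U=U_q(\mathfrak{gl}_n)$ and $M=\bigotimes_k\Lambda_{\varpi_{\mu_k}}$. Brundan's and Lusztig's coproducts are exchanged by the anti-involution that swaps $E_i$ and $F_i$ and fixes the Cartan part [Br, §3]. We use this anti-involution to make dual spaces into $U_n$-modules.

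Then $\bigwedge^\mu=M^*$. The $N_A$ are dual to the pure tensors, and the $K_A$ are dual to the canonical basis [Br, Remark 6, Theorem 11].

Realize $\mathcal O$ in the standard way as an algebra of matrix coefficients, so that $\Delta_{I,J}(u)$ is the coefficient of $\eta_J$ in $u\eta_I$. This embeds $\mathcal O_\zeta$ in $(\dot{\mathbf U}1_\zeta)^*$. For any diagram $D$, the map $\xi_D$ becomes the transpose of $u\mapsto u\eta_D$. In particular, $\xi_D$ determines $D$.

First let $D$ be the weakly decreasing sequence of singletons of total weight $\zeta$. It is separated, and $\xi_D$ maps onto $\mathcal O_\zeta$. By Theorem A(1), every $L_B\in\mathcal O_\zeta$ is some $\xi_D(K_A)$. By Theorem C, these vectors are the coordinate functions of distinct canonical basis elements of $\dot{\mathbf U}1_\zeta$.

Now let $\phi:\bigwedge^\mu\to\mathcal O$ be a nonzero based homomorphism, and let $\phi_\zeta$ be its component in $\mathcal O_\zeta$. By the previous paragraph, the transpose of $\phi_\zeta$ is a based homomorphism $\dot{\mathbf U}1_\zeta\to M$. By Theorem C, each nonzero $\phi_\zeta$ is $\xi_D$ for a separated $D$.

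Finally, let $A_0=([\mu_1],\dots,[\mu_l])$, so that $K_{A_0}=N_{A_0}$. No $\xi_D$ kills this vector, because $\mathcal O$ is a domain. Since $\phi(K_{A_0})$ is a single basis vector, only one component $\phi_\zeta$ is nonzero. Hence $\phi=\xi_D$. ∎
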